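\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\Sine}{\mathrm{Sine}}

\begin{document}

\begin{center}
{\LARGE A sharp criterion for independent random matrix subspectra\\[1ex] in chaotic systems with discrete symmetries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\centerline{\bf Abstract}
\vspace{0.4cm}
\noindent
We determine the joint level statistics of a system made of identical chaotic cells that are permuted by a finite group. The cell is described by one matrix from a circular ensemble, and the coupling between its copies is an arbitrary deterministic unitary matrix respecting the symmetries. We prove that the subspectra of the irreducible representations converge to independent GOE, GUE or GSE spectra, apart from degeneracies forced by time reversal, if and only if an explicit conductance diverges. It may diverge arbitrarily slowly. The result covers correlation functions of every order, real, complex and pseudo-real representations, and all three types of behaviour under time reversal. For ideal openings the condition says that the number of channels leading out of every proper subgroup tends to infinity. If the conductance stays bounded, the random matrix prediction already fails for two-point functions.
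\vspace{1cm}

\section{Introduction}

Random matrix theory (RMT) is conjectured to describe the levels of quantum systems with a chaotic classical limit \cite{BGS}. Time reversal decides whether the Gaussian Orthogonal, Unitary or Symplectic Ensemble (GOE, GUE, GSE) applies. A discrete symmetry group divides the levels into subspectra, one for each irreducible representation, and the ensemble then depends on the representation as well \cite{Dyson,LSS}.

The semiclassical explanation rests on Robbins' trace formula \cite{Rob}, which weights each periodic orbit of the fundamental domain by a character. Keating and Robbins \cite{KR} treated the diagonal approximation, and Gutkin \cite{Gut} obtained the non-oscillatory terms for cellular billiards. Joyner, M\"uller and Sieber \cite{JMS} derived the complete two-point function for real and complex representations. They also found that two-point correlations between non-degenerate subspectra vanish, and stated which ensembles they expected for pseudo-real representations and for half-integer spin. GSE statistics for pseudo-real representations were studied in \cite{JMS2}, and the trace formula was extended to spin in \cite{BJMS}. For higher correlation functions without geometrical symmetries see \cite{NM,MN}.

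Two questions remain open after \cite{JMS}. First, all subspectra arise from the same fundamental domain, and the absence of two-point correlations does not make them independent. Second, the derivation averages the group element of each orbit segment uniformly over the group. This cannot be right if the copies of the domain communicate too weakly, as is known for two identical cells \cite{DKMS} (see also \cite{BLS} for correlations between subspectra). One would like to know exactly how much communication is needed.

In the present paper we answer both questions rigorously in the scattering description of such systems \cite{Bog,DS}. We assume that the scattering matrix of {\it one} cell belongs to a circular ensemble. This is the standard model of a chaotic cavity, and its transport moments agree with the semiclassical encounter expansion \cite{BK}. It replaces the hypotheses on periodic orbits in \cite{JMS}, so we do not prove the random matrix conjecture for a given deterministic Hamiltonian. Nothing else is random: all cells have the same scattering matrix, and there is no average over couplings or group elements. We obtain the full joint law of the subspectra, and show that it is the universal one precisely when the time needed to spread over the group is negligible compared with the Heisenberg time.

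The closest rigorous results concern different models. Stone, Yang and Yin \cite{SYY} locate the transition to RMT statistics for coupled {\it independent} Wigner matrices, up to small powers of the dimension. Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES} prove independence of gaps for sufficiently different deformations of one Wigner matrix. Guionnet, Huang and Wang \cite{GHW} prove universality for a fixed polynomial in Wigner matrices. Like \cite{GHW}, we identify the limit through the theorem of Bourgade and Huang \cite{BH} that loop equations characterize RMT statistics. The idea of closing these equations by equidistribution of eigenfunctions is taken from \cite{BH,GHW}. Our main new tool is an estimate for matrix elements on the scale of the level spacing which holds for every coupling and loses no factor growing with the dimension, not even a logarithm. This is what makes the criterion exact.

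Section \ref{model} defines the model and states the result. In Section \ref{loopsec} we derive an exact identity for the resolvent. Section \ref{eigenfunctions} contains the estimate for matrix elements, which is used in Section \ref{subspectra} to obtain the loop equations of each subspectrum. Section \ref{full} proves both directions of the criterion, and Section \ref{conclusions} concludes.

\section{Symmetric Systems of Coupled Cells}\label{model}

Let $G$ be a fixed finite group. Its irreducible unitary representations $M^{(\alpha)}$ have dimensions $s_\alpha$ and characters $\chi_\alpha$. We put $c_\alpha=1,0,-1$ if $\alpha$ is real, complex or pseudo-real, and write $\bar\alpha$ for the complex conjugate representation.

The {\it cell} has $N$ channels and a unitary scattering matrix $U$. Its behaviour under time reversal is labelled by $\kappa$. With $U_0$ Haar distributed on the unitary group we take
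\begin{equation}
U=U_0\quad(\kappa=0),\qquad U=U_0^TU_0\quad(\kappa=1),\qquad U=U_0^T\mathcal JU_0\quad(\kappa=-1).
\end{equation}
The first two cases are the circular unitary and orthogonal ensembles. In the third $N$ is even, $\mathcal J$ is the standard antisymmetric unit matrix, and $\mathcal J^{-1}U$ belongs to the circular symplectic ensemble.

The {\it full system} has one copy of the cell for each group element. Outgoing waves are returned to the cells by a deterministic unitary matrix that commutes with the symmetry. Every such matrix has the form $\sum_gM^{\rm reg}(g)\otimes W_g$, where $M^{\rm reg}$ is the regular representation and the $W_g$ are $N\times N$ matrices. They may depend on $N$ in any way. For $\kappa\neq0$ the coupling has to respect time reversal, $W_g^T=\kappa W_{g^{-1}}$. One step of the evolution is scattering followed by coupling, and it decomposes into $s_\alpha$ copies of each of the matrices
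\begin{equation}
F_\alpha=\sum_g M^{(\alpha)}(g)\otimes W_gU .
\end{equation}
The eigenphases of $F_\alpha$ form the {\it subspectrum} $\alpha$. The counterpart of Robbins' formula is the exact relation $\Tr F_\alpha^j=\sum\chi_\alpha(g_j\cdots g_1)\Tr(W_{g_j}U\cdots W_{g_1}U)$.

We study any non-empty set $\cA$ of $\ell$ inequivalent irreducible representations, closed under conjugation if $\kappa\ne0$. Put
\begin{equation}
M=\bigoplus_{\alpha\in\cA}M^{(\alpha)},\qquad s=\sum_{\alpha\in\cA}s_\alpha,\qquad W=\sum_gM(g)\otimes W_g,\qquad F=WU=\bigoplus_{\alpha\in\cA}F_\alpha .
\end{equation}
Here and below, matrices acting on one factor of $\mathbb C^s\otimes\mathbb C^N$ are extended by the identity on the other. Let $\cM$ be the space of $s\times s$ matrices, with matrix units $e_{ab}$, trace $\tr$ and norm $|A|=(\tr A^\dagger A)^{1/2}$. On the product space we use the trace $\Tr$, the operator norm $\|\cdot\|$ and the Hilbert--Schmidt norm $\|\cdot\|_2$. The symbol $\pt Y\in\cM$ denotes the partial trace over $\mathbb C^N$ divided by $N$, whereas $\E$ is the average over $U$.

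For $\kappa\neq0$, {\it time reversal} acts as follows. There is a unitary $J\in\cM$ with $\overline{M(g)}=JM(g)J^{-1}$. It exchanges the blocks of a complex pair, and on a self-conjugate block it satisfies $J_\alpha^T=c_\alpha J_\alpha$. The map
\begin{equation}
Y^\tau=(J\otimes U)^{-1}Y^T(J\otimes U)
\end{equation}
reverses products and preserves traces and norms. From $M(g)^\tau=M(g^{-1})$ we get $W^\tau=\kappa U^{-1}WU$, and also $U^\tau=\kappa U$. Hence
\begin{equation}\label{TR}
F^\tau=F,\qquad \Pi_\alpha^\tau=\Pi_{\bar\alpha},
\end{equation}
where $\Pi_\alpha\in\cM$ projects onto the block $\alpha$. The subspectra $\alpha$ and $\bar\alpha$ therefore coincide. If $\kappa c_\alpha=-1$, then $(J_\alpha\otimes U)(\lambda-F_\alpha)$ is antisymmetric. Its determinant is the square of a Pfaffian, so all levels of $F_\alpha$ have even multiplicity. Accordingly we define
\begin{equation}
(\beta_\alpha,d_\alpha)=(1,1),\ (2,1),\ (4,2)\qquad\text{for}\qquad \kappa c_\alpha=1,\ 0,\ -1 .
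\end{equation}
Let $I=\cA$ if $\kappa=0$. Otherwise let $I$ be $\cA$ with one member of each complex pair removed. Write the eigenvalues of $F_\alpha$ as $e^{-i\theta}$, where $\theta$ ranges over all of $\mathbb R$, and divide their multiplicities by $d_\alpha$. With $n_\alpha=s_\alpha N/d_\alpha$, the points $x=n_\alpha\theta/2$ form the unfolded subspectrum $\xi_\alpha$. It is stationary with density $1/\pi$, because $U$ and $e^{i\phi}U$ have the same law. We write $\Sine_\beta$, $\beta=1,2,4$, for the bulk point processes of the GOE, GUE and GSE with this density.

Transport between the cells is described by the linear map
\begin{equation}
\cT A=\pt{WAW^\dagger}=\sum_{g,g'}\frac{\Tr (W_gW_{g'}^\dagger)}{N}\,M(g)AM(g')^\dagger,\qquad A\in\cM ,
\end{equation}
where the trace in the last expression is over $\mathbb C^N$. Both $\cT$ and its adjoint fix every $\Pi_\alpha$, so $\cT$ preserves $\cM_0=\{A:\tr\Pi_\alpha A=0\text{ for all }\alpha\}$. We define the {\it conductance}
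\begin{equation}\label{gamma}
\gamma_N=N\min_{A\in\cM_0,\ |A|=1}|A-\cT A| ,
\end{equation}
with $\gamma_N=\infty$ if $\cM_0=\{0\}$. It compares the slowest rate of change of a non-conserved observable with the level spacing.

\medskip
\noindent{\bf Theorem.} {\it For any sequence of couplings with $N\to\infty$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\gamma_N\to\infty$.
\item[(ii)] The processes $\xi_\alpha$, $\alpha\in I$, converge jointly in distribution to independent $\Sine_{\beta_\alpha}$ processes, and all their joint correlation functions converge to those of this limit.
\item[(iii)] The two-point functions within and between the $\xi_\alpha$ converge to those of this limit.
\end{enumerate}}

\noindent Correlation functions are tested against continuous functions of compact support. Statement (iii) is the conclusion of \cite{JMS}, extended to all values of $\kappa$ and $c_\alpha$. As (ii) contains (iii), we have to show that (i) implies (ii) and that (iii) implies (i).

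\section{Resolvent and Loop Identity}\label{loopsec}

No assumption on $\gamma_N$ is made until Section \ref{equi}. The symbol $\lesssim$ hides constants that do not depend on $N$, on the coupling, or on the parameter $\eta$ introduced below. They may depend on $s$ and on the order of a moment. Terms multiplied by $\kappa$ are absent if $\kappa=0$.

\subsection{Integration by Parts}

Let $X_k$ be an orthonormal basis of the anti-Hermitian $N\times N$ matrices. Let $\partial_k$ be the derivative along $U\to Ue^{tX_k}$ if $\kappa=0$, and along $U\to e^{tX_k^T}Ue^{tX_k}$ otherwise. These flows preserve the ensemble, so $\E\,\partial_kf=0$ for smooth $f$. In all cases
\begin{equation}
\partial_kU=UZ_k,\qquad Z_k=X_k+|\kappa|X_k^\tau .
\end{equation}
We denote by $Y^\circ$ the result of applying $\tau$ to the factor $\mathbb C^N$ only. Checking on product matrices gives
\begin{equation}\label{circ}
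Y^\circ=\sum_{a,b}e_{ab}JY^\tau J^{-1}e_{ab},
\end{equation}
so $\|Y^\circ\|\lesssim\|Y\|$ and $\|Y^\circ\|_2\lesssim\|Y\|_2$. We will use the contraction rules
\begin{align}
\sum_kX_kYZ_k=\frac1{1+|\kappa|}\sum_kZ_kYZ_k&=-N\pt Y-\kappa Y^\circ,\label{con1}\\
\sum_k\Tr(X_kY)\Tr(Z_kY')&=-\sum_{a,b}\Tr\big(e_{ab}Ye_{ba}(Y'+|\kappa|Y'^\tau)\big),\label{con2}\\
\sum_k|\Tr X_kY|^2+\sum_k|\Tr Z_kY|^2&\lesssim\|Y\|_2^2 .\label{con3}
\end{align}
They follow from $\sum_kX_k\otimes X_k=-\sum_{ij}E_{ij}\otimes E_{ji}$, where $E_{ij}$ are the $N\times N$ matrix units, together with two observations. The map $\tau$ is an orthogonal involution of the anti-Hermitian $N\times N$ matrices, and for an $N\times N$ matrix $B$ we have $\sum_{ij}E_{ij}BE_{ji}^\tau=(BU^{-1})^TU=\kappa B^\tau$.

Now let $\Omega$ be any deterministic $sN\times sN$ matrix with $\|\Omega\|^2\le1-\delta$, $0<\delta\le 1$. Define
\begin{equation}
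R=(1-\Omega U)^{-1},\quad S=R-1,\quad Q=\pt{R+S},\quad \Lambda=1+|Q|,\quad\eta=N\delta .
\end{equation}
The case of main interest is $\Omega=zW$, where $\eta$ measures the distance from the unit circle on the scale of the level spacing. We have $R+R^\dagger-1=R^\dagger(1-U^\dagger\Omega^\dagger\Omega U)R\ge\delta R^\dagger R$. Thus $Q+Q^\dagger\ge0$ and
\begin{equation}\label{norms}
\|S\|\le\|R\|\lesssim N/\eta,\qquad \|S\|_2^2\le\|R\|_2^2\lesssim N^2\Lambda/\eta .
\end{equation}
Moreover $\partial_kR=SZ_kR$ and $4\pt S\pt R=Q^2-1$. For $A\in\cM$ and a smooth function $\psi(U)$, the relation $\E\sum_k\partial_k[\psi\Tr(X_kAR)]=0$ and (\ref{con1}) now give the {\it loop identity}
\begin{equation}\label{loop}
\E\left[\psi\left(\tr A(Q^2-1)+\frac{4\kappa}{N^2}\Tr(AS^\circ R)\right)\right]
=\frac4{N^2}\,\E\sum_k\Tr(X_kAR)\,\partial_k\psi .
\end{equation}

\subsection{Moments of the Resolvent}

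As in \cite{BMP} for $\beta$-ensembles, the loop identity yields moment bounds. We claim that for all $p<\infty$ and $\eta>0$
\begin{equation}\label{local}
\big(\E|Q-1|^p\big)^{1/p}\lesssim\eta^{-1}+\eta^{-2}.
\end{equation}
Put $\Theta=Q^2-1$. The inequality $Q+Q^\dagger\ge0$ has two consequences. It gives $\|(Q+1)^{-1}\|\le1$, and hence $|Q-1|\le|\Theta|$. It also gives $|Q|^2\lesssim|Q^2|$, and hence $\Lambda^2\lesssim1+|\Theta|$. For the latter it suffices, by homogeneity and compactness, to see that $Q^2=0$ forces $Q=0$. Such a $Q$ is traceless, so $Q+Q^\dagger=0$, and an anti-Hermitian nilpotent matrix vanishes.

Take $A=e_{ba}$ and $\psi=\overline{\Theta_{ab}}\,|\Theta|^{2p-2}$ in (\ref{loop}), with $p$ a positive integer, and sum over $a,b$. By (\ref{con3}) and (\ref{norms}) we have $\sum_k|\partial_kQ|^2\lesssim N^2\Lambda/\eta^3$ and $\sum_k|\Tr X_kAR|^2\lesssim N^2\Lambda/\eta$. Therefore
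\begin{equation}
\E|\Theta|^{2p}\lesssim\eta^{-1}\,\E\,\Lambda|\Theta|^{2p-1}+\eta^{-2}\,\E\,\Lambda^2|\Theta|^{2p-2}.
\end{equation}
By H\"older's inequality $x=(\E|\Theta|^{2p})^{1/2p}$ satisfies $x\lesssim\eta^{-1}(1+x)^{1/2}$, which proves (\ref{local}).

We may also replace $\Omega$ by $\Omega(1+tB)$, where $B\in\cM$, $\|B\|\le1$ and $t$ is complex with $|t|\le\delta/4$. The squared norm of this matrix is at most $1-\delta/4$, and $\partial_tQ=2\pt{SBR}$ at $t=0$. Cauchy's formula and (\ref{local}) then show that
\begin{equation}\label{twochain}
\big(\E|\pt{SBR}|^p\big)^{1/p}\lesssim N\eta^{-2}\qquad(\eta\ge1).
\end{equation}

From now on $R(z)=(1-zF)^{-1}$ for $|z|\ne1$, with $S(z)$ and $Q(z)$ defined as before. Points outside the unit circle are covered by $R(1/\bar z)=-S(z)^\dagger$.

\section{Eigenfunctions}\label{eigenfunctions}

\subsection{A Uniform Estimate for Matrix Elements}

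Let $0<r<1$, $\delta=1-r^2$, $\eta=N\delta$ and $R=R(r)$. The positive matrix $P=R+R^\dagger-1=\delta RR^\dagger$ is the Poisson kernel of $F$. We will prove that for every deterministic $D$ with $\pt D=0$, all $\eta\ge1$ and all $t\ge2$,
\begin{equation}\label{key}
{\rm Prob}\Big(\|P^{1/2}DP^{1/2}\|_2+\eta\,|\pt{RDR^\dagger}|>t\,\|D\|_2\Big)\lesssim\frac1{\log t}.
\end{equation}
The decay in $t$ is slow, but only its independence of $N$ and $W$ will matter. The proof is a stationary version of the method of characteristics (see \cite{AL} for unitary matrices and \cite{CEHK} for products of resolvents). We apply it to a logarithm, which allows random error factors to be averaged without loss.

By splitting $D$ into Hermitian and anti-Hermitian parts we may assume $D=D^\dagger$ and $\|D\|_2=1$. Write $R_\pm=R(r^{\pm1})$ and $S_\pm=S(r^{\pm1})$, so that
\begin{equation}
R_-=-S_+^\dagger,\qquad S_-=-R_+^\dagger,\qquad P=R_+-R_- .
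\end{equation}
Up to unitary factors commuting with $F$, the matrices $R_+,S_-$ equal $(P/\delta)^{1/2}$ and the matrices $S_+,R_-$ equal $r(P/\delta)^{1/2}$. All estimates in this subsection use this fact together with
\begin{equation}\label{basic}
\|P\|\le4/\delta,\qquad \|P^{1/2}\|_2^2\lesssim N\Lambda,\qquad |\pt{YY'}|\lesssim N^{-1}\|Y\|_2\|Y'\|_2 .
\end{equation}
For signs $u,v=\pm1$ define
\begin{equation}
Y_{uv}=R_uDS_v,\qquad m_v=\eta\pt{Y_{+v}},\qquad\Phi=\Tr(PDPD),\qquad V=1+\Phi+|m_+|^2+|m_-|^2 .
\end{equation}
Then $\Phi=\|P^{1/2}DP^{1/2}\|_2^2$, $m_-=-\eta\pt{RDR^\dagger}$ and $\|Y_{uv}\|_2\le\Phi^{1/2}/\delta$. By Markov's inequality, (\ref{key}) follows from $\E\log V\lesssim1$. Since $\pt D=0$, we have $V\to2$ as $r\to0$.

To follow $V$ as $r$ grows we introduce
\begin{equation}
\cL=\frac1{1+|\kappa|}\sum_k\partial_k^2,\qquad\cD=r\frac{\partial}{\partial r}+\frac1N\cL,
\end{equation}
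and the error parameters $\varepsilon=|Q-1|+1/\eta$ and $\omega=\varepsilon(\eta\Lambda)^{1/2}$. For $\eta\ge1$ they satisfy
\begin{equation}\label{omega}
\omega\ge\varepsilon\ge1/\eta,\qquad\omega\ge(\Lambda/\eta)^{1/2},\qquad\E\,\omega\lesssim\eta^{-1/2},
\end{equation}
the last by (\ref{local}). We have $\sum_k\partial_k^2U=U\sum_kZ_k^2$, where for $\kappa\ne0$ one uses $\sum_kX_k^\tau X_k=\sum_kX_kX_k^\tau$. Hence $\sum_k\partial_k^2R_v=\sum_kS_vZ_k(R_v+S_v)Z_kR_v$, while $r\partial_rR_v=vS_vR_v$. By (\ref{con1}) the leading parts cancel in $\cD$, leaving
\begin{equation}
\cD R_v=\cD S_v=S_v\Xi_vR_v,\qquad \Xi_v=v-\pt{R_v+S_v}-\frac\kappa N(R_v+S_v)^\circ,\qquad\|\Xi_v\|\lesssim\varepsilon .
\end{equation}
The product rule and (\ref{con1}) now give the exact formulas
\begin{align}
\cD Y_{uv}&=S_u\Xi_uY_{uv}+Y_{uv}\Xi_vR_v-2S_u\Big(\pt{Y_{uv}}+\frac\kappa NY_{uv}^\circ\Big)R_v,\label{DY}\\
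\cD\Phi&=2\sum_vv\Tr(S_v\Xi_vR_vDPD)-2\sum_{u,v}uv\Big(N\tr\pt{Y_{uv}}\pt{Y_{vu}}+\frac\kappa N\Tr Y_{uv}^\circ Y_{vu}\Big).\label{DPhi}
\end{align}

We first consider $m_v$. From (\ref{DY}), (\ref{basic}) and $r\partial_r\eta=-2r^2\eta/\delta$ we obtain
\begin{equation}
\cD m_v=-\frac{2r^2}\delta m_v-2\pt{S_+m_vR_v}+O\Big(\frac r\delta\,\omega\,\Phi^{1/2}\Big).
\end{equation}
The first two terms are large, but they compensate each other. Indeed $\pt P=(Q+Q^\dagger)/2$ has operator norm at most $1+\varepsilon$, so
\begin{equation}
\big|\tr m_v^\dagger\pt{S_+m_vR_v}\big|\le\frac1N\|m_v^\dagger S_+\|_2\|m_vR_v\|_2\le\frac r\delta(1+\varepsilon)|m_v|^2 .
\end{equation}
Their joint contribution to ${\rm Re}\tr m_v^\dagger\cD m_v$ is thus at most $(2r/\delta)(1-r+\varepsilon)|m_v|^2$, and $1-r\le\delta$. Furthermore
\begin{equation}
\partial_k\tr(Bm_v)=\delta\Tr Z_k\big(Y_{+v}BS_++R_vBY_{+v}\big)\qquad(B\in\cM),
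\end{equation}
so (\ref{con3}) gives $N^{-1}\sum_k|\partial_km_v|^2\lesssim r^2\Phi/(\delta\eta)$. For a constant $C$ it follows that
\begin{equation}\label{Dm}
\cD|m_v|^2=2\,{\rm Re}\tr m_v^\dagger\cD m_v+\frac{2}{N(1+|\kappa|)}\sum_k|\partial_km_v|^2\le C\,\frac r\delta(\delta+\omega)V .
\end{equation}

We next consider (\ref{DPhi}). The first sum is $O(r\varepsilon\Phi/\delta)$ and the terms containing $\kappa$ are $O(r^2\Phi/(\delta\eta))$. As $Y_{--}=Y_{++}^\dagger$, each remaining term is bounded by a multiple of $N|\pt{Y_{+v}}|\,|\pt{Y_{v+}}|$ for one of the signs $v$. Here
\begin{equation}\label{split}
|\pt{Y_{+v}}|\le V^{1/2}/\eta,\qquad|\pt{Y_{v+}}|\lesssim r\,(\Lambda V/\eta)^{1/2}.
\end{equation}
The first inequality holds by definition. For $r\le1/2$ the second follows from $|\pt{Y_{v+}}|\le N^{-1/2}\|Y_{v+}\|_2\lesssim rN^{-1/2}$ and $\eta\le N$. For $r>1/2$ and $v=+1$ it follows from the first. For $r>1/2$ and $v=-1$ we write $Y_{-+}=Y_{++}-PDS_+$ and use
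\begin{equation}
|\pt{PDS_+}|\lesssim N^{-1}\|P^{1/2}\|_2\,\|P^{1/2}DS_+\|_2\lesssim(\Lambda\Phi/\eta)^{1/2}.
\end{equation}
Together with (\ref{omega}), the bounds (\ref{split}) give $|\cD\Phi|\lesssim(r/\delta)\,\omega V$.

Combining this with (\ref{Dm}) we have $\cD V\le C(r/\delta)(\delta+\omega)V$. Integration by parts shows that $\E(\cL V/V)=(1+|\kappa|)^{-1}\E\sum_k(\partial_kV/V)^2\ge0$. Consequently
\begin{equation}
\frac d{dr}\,\E\log V\le\frac1r\,\E\,\frac{\cD V}V\le C\Big(1+\frac{\E\,\omega}\delta\Big)\lesssim1+N^{-1/2}(1-r)^{-3/2}.
\end{equation}
The condition $\eta\ge1$ implies $1-r\ge1/(2N)$, and on this range the right-hand side has a bounded integral. Hence $\E\log V\lesssim1$, and (\ref{key}) is proved.

\subsection{Equidistribution}\label{equi}

For $B\in\cM$ the matrix $D_B=FBF^\dagger-\cT B$ is deterministic, because $U$ commutes with $B$. It satisfies $\pt{D_B}=0$, and since $Y\mapsto\pt Y$ is an orthogonal projection,
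\begin{equation}\label{DB}
\|D_B\|_2^2=N\big(|B|^2-|\cT B|^2\big)\le2N|B|\,|B-\cT B| .
\end{equation}

From here to the end of Section \ref{scen1} we assume $\gamma_N\to\infty$. Let $A\in\cM_0$ with $|A|=1$. By (\ref{gamma}) there is $B\in\cM_0$ with $B-\cT B=A/N$ and $|B|\le1/\gamma_N$. Then
\begin{equation}
A=N(B-FBF^\dagger)+ND_B,\qquad\|D_B\|_2^2\le2/\gamma_N .
\end{equation}
Let $E_L$ be the spectral projector of $F$ onto $|\theta|\le L/N$. For $\eta=1$ we have $P\ge N(1+L)^{-2}$ on its range. Hence, for fixed $L$,
\begin{equation}\label{QE}
\|E_LAE_L\|\le\frac{2L}{\gamma_N}+(1+L)^2\|P^{1/2}D_BP^{1/2}\|_2\longrightarrow0
\end{equation}
in probability, by (\ref{key}). Thus between eigenfunctions with nearby eigenphases, all matrix elements of observables in $\cM_0$ become negligible.

We now translate this into a rule for traces. Call $z=e^{iw/N}$ with fixed non-real $w$ {\it microscopic}, and let $o(1)$ denote random variables that tend to zero in every $L^p$, $p<\infty$. Consider
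\begin{equation}\label{chain}
\Tr\big(A_1\hat R_1A_2\hat R_2\cdots A_j\hat R_j\big),\qquad j\ge2,
\end{equation}
where the $A_i\in\cM$ are fixed and each $\hat R_i$ is $R(z_i)/N$ or $S(z_i)/N$ at a microscopic point. By (\ref{norms}) and (\ref{local}), $\|\hat R_i\|$ is bounded and $\|\hat R_i\|_2$ is bounded in every $L^p$. The uniform mean density of eigenphases gives $\E\|(1-E_L)\hat R_i\|_2^2=O(1/L)$ for large $L$. Replacing one $A_i$ by $E_LA_iE_L$ therefore changes (\ref{chain}) by $O(L^{-1/2})$ in $L^1$. If $A_i\in\cM_0$, we use (\ref{QE}) and let first $N$ and then $L$ tend to infinity. This shows that (\ref{chain}) tends to zero in $L^1$, and since all its moments are bounded it is $o(1)$. In general we may thus substitute
\begin{equation}\label{rule}
A_i\ \longrightarrow\ \sum_{\alpha\in\cA}\frac{\tr\Pi_\alpha A_i}{s_\alpha}\,\Pi_\alpha
\end{equation}
in (\ref{chain}), with an error $o(1)$. We may also replace $S$ by $R$, as $\|1/N\|_2\to0$.

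The same rule holds for $\tr AQ(z)$. By reflection we may take $|z|<1$. Fix $\eta$ and put $r^2=1-\eta/N$. The identity $R(z)-R(r)=(z/r-1)R(z)S(r)$ expresses $\tr A(Q(z)-Q(r))$ as a bounded multiple of a trace (\ref{chain}). For $A\in\cM_0$ this is $o(1)$, while $\tr AQ(r)=\tr A(Q(r)-1)$ is $O(1/\eta)$ in $L^p$. As $\eta$ is arbitrary,
\begin{equation}\label{Qscalar}
Q(z)=\sum_{\alpha\in\cA}\frac{\tr\Pi_\alpha Q(z)}{s_\alpha}\,\Pi_\alpha+o(1).
\end{equation}

\section{Loop Equations for the Subspectra}\label{subspectra}

For $\alpha\in I$ and non-real $w$ put $z=e^{2iw/n_\alpha}$ and $f_w(x)=n_\alpha^{-1}\cot((x-w)/n_\alpha)$. The eigenvalue of $R(z)$ belonging to a level $x$ of $\xi_\alpha$ is $\frac12-\frac i2n_\alpha f_w(x)$. Hence
\begin{equation}\label{sigma}
\sigma_\alpha(w):=\frac i{s_\alpha}\tr\Pi_\alpha Q(z)=\sum_{m=1}^{n_\alpha}f_w(x_m)={\rm p.v.}\sum_{x\in\xi_\alpha}\frac1{x-w},
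\end{equation}
where $x_1,\ldots,x_{n_\alpha}$ are the levels in one period. The identities
\begin{equation}
\partial_wf_w=f_w^2+n_\alpha^{-2},\qquad f_w-f_{w'}=n_\alpha\tan\Big(\frac{w-w'}{n_\alpha}\Big)\big(f_wf_{w'}+n_\alpha^{-2}\big)
\end{equation}
and the moment bounds give
\begin{align}
N^{-2}\Tr\Pi_\alpha R(z)^2&=-\frac{s_\alpha^2}{4d_\alpha}\,\sigma_\alpha'(w)+o(1),\label{R2}\\
N^{-3}\Tr\Pi_\alpha R(z)R(z')^2&=\frac{is_\alpha^3}{8d_\alpha^2}\,\partial_{w'}\frac{\sigma_\alpha(w)-\sigma_\alpha(w')}{w-w'}+o(1).\label{R3}
\end{align}
Difference quotients are continued analytically to $w=w'$.

We now evaluate the three terms of (\ref{loop}) for ${\rm Im}\,w>0$ and $A=\Pi_\alpha/s_\alpha$. By (\ref{Qscalar}) the first is
\begin{equation}\label{term1}
\tr A(Q^2-1)=-\sigma_\alpha(w)^2-1+o(1).
\end{equation}

\subsection{Real, Complex and Pseudo-Real Representations}

The second term exists only with time reversal invariance, and it detects the type of the representation. By (\ref{TR}) we have $S^\tau=S$. Equations (\ref{circ}) and (\ref{rule}) then give
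\begin{align}
N^{-2}\Tr(\Pi_\alpha S^\circ R)&=N^{-2}\sum_{a,b}\Tr\big(\Pi_\alpha e_{ab}J\,S\,J^{-1}e_{ab}\,R\big)\nonumber\\
&=\frac1{s_\alpha^2}\sum_{a,b\in\alpha}J_{ba}(J^{-1})_{ba}\;N^{-2}\Tr\Pi_\alpha R^2+o(1),
\end{align}
where $a,b$ run over the block $\alpha$. For complex $\alpha$ this block of $J$ vanishes. Otherwise the sum is $\tr J_\alpha^TJ_\alpha^{-1}=c_\alpha s_\alpha$. In every case (\ref{R2}) yields
\begin{equation}\label{term2}
\frac{4\kappa}{N^2}\Tr(AS^\circ R)=-\frac{\kappa c_\alpha}{d_\alpha}\,\sigma_\alpha'(w)+o(1)=-\Big(\frac2{\beta_\alpha}-1\Big)\sigma_\alpha'(w)+o(1).
\end{equation}

\subsection{Coupling between Subspectra}

For the right-hand side of (\ref{loop}) we need the derivative of $\sigma_{\alpha'}(w')$, where $\alpha'\in I$ and $w'$ lies in either half-plane. With $z'=e^{2iw'/n_{\alpha'}}$ it is $\partial_k\sigma_{\alpha'}(w')=2i(s_{\alpha'}N)^{-1}\Tr Z_k\Pi_{\alpha'}R(z')S(z')$. By (\ref{con2}) and (\ref{TR}),
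\begin{align}
\Gamma&:=\frac4{N^2}\sum_k\Tr(X_kAR(z))\,\partial_k\sigma_{\alpha'}(w')\nonumber\\
&=-\frac{8i}{s_\alpha s_{\alpha'}N^3}\sum_{a,b}\Tr\big(e_{ab}\Pi_\alpha R(z)\,e_{ba}(\Pi_{\alpha'}+|\kappa|\Pi_{\bar\alpha'})R(z')S(z')\big).
\end{align}
Under (\ref{rule}) only the $s_\alpha$ terms with $a=b\in\alpha$ survive, each with the factor $s_\alpha^{-2}(\delta_{\alpha\alpha'}+|\kappa|\delta_{\alpha\bar\alpha'})$. For $\alpha,\alpha'\in I$ the bracket equals $\delta_{\alpha\alpha'}(1+|\kappa c_\alpha|)$. Since $(1+|\kappa c_\alpha|)/d_\alpha^2=2/\beta_\alpha$, we obtain from (\ref{R3})
\begin{equation}\label{term3}
\Gamma=\delta_{\alpha\alpha'}\,\frac2{\beta_\alpha}\,\partial_{w'}\frac{\sigma_\alpha(w)-\sigma_\alpha(w')}{w-w'}+o(1).
\end{equation}

Let $h\geq0$ be a smooth function of finitely many values of the $\sigma_{\alpha'}$ with $\alpha'\ne\alpha$, bounded together with its first derivatives. As $\overline{\sigma_{\alpha'}(w')}=\sigma_{\alpha'}(\bar w')$, Eq.~(\ref{term3}) shows that derivatives of $h$ contribute only $o(1)$ to (\ref{loop}). We choose $\psi=h\prod_{j=1}^p\sigma_\alpha(w_j)$, with $p\ge0$ and non-real $w_j$. Then (\ref{term1}), (\ref{term2}) and (\ref{term3}) show that
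\begin{equation}\label{hier}
\E\,h\left[\Big(\sigma_\alpha(w)^2+1+\frac{2-\beta_\alpha}{\beta_\alpha}\sigma_\alpha'(w)\Big)\prod_{j}\sigma_\alpha(w_j)
+\frac2{\beta_\alpha}\sum_j\partial_{w_j}\frac{\sigma_\alpha(w)-\sigma_\alpha(w_j)}{w-w_j}\prod_{l\ne j}\sigma_\alpha(w_l)\right]
\end{equation}
tends to zero. Complex conjugation gives the same for ${\rm Im}\,w<0$.

\section{Joint Statistics of the Full Spectrum}\label{full}

\subsection{Scenario 1: diverging conductance}\label{scen1}

We use the following theorem of Bourgade and Huang \cite[Theorem 1.5]{BH}.

\medskip
\noindent{\it Let $\sigma$ be a random holomorphic function on the upper half-plane with ${\rm Im}\,\sigma\ge0$, extended by $\sigma(\bar w)=\overline{\sigma(w)}$, whose values have moments of all orders. Suppose that the measure $\xi$ in its Nevanlinna representation is a locally finite sum of unit point masses, repetitions being allowed. Let $\beta>0$ be rational. If expression (\ref{hier}), with $h=1$ and with $\sigma,\beta$ in place of $\sigma_\alpha,\beta_\alpha$, vanishes for all $p\ge0$ and all non-real arguments, then $\xi$ has the law of $\Sine_\beta$ with density $1/\pi$.}
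\medskip

By (\ref{local}) all moments of $\sigma_\alpha$ are bounded on compact subsets of the upper half-plane. Cauchy's formula extends this to local suprema and derivatives. Hence every subsequence has a further subsequence along which the $\sigma_\alpha$ converge jointly in distribution, locally uniformly in $w$. Locally uniform convergence of such functions implies vague convergence of their Nevanlinna measures, which by (\ref{sigma}) are the $\xi_\alpha$. The limiting measures are again integer valued. By uniform integrability, (\ref{hier}) vanishes exactly in the limit.

Now reweight the limiting law by $h/\E h$, for any admissible $h$ with $\E h>0$. The quoted theorem applies to the reweighted law, so $\xi_\alpha$ is $\Sine_{\beta_\alpha}$ whatever $h$ is. This identifies the law of $\xi_\alpha$ and shows that it is independent of the family of all other subspectra. As $\alpha\in I$ was arbitrary, the limits are mutually independent. Their joint law does not depend on the subsequence, which proves convergence in distribution.

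Finally, the number of points of $\xi_\alpha$ in $[x-1,x+1]$ is at most $2\,{\rm Im}\,\sigma_\alpha(x+i)$. All its moments are bounded uniformly in $x$ and $N$, so the joint correlation functions converge too. Thus (i) implies (ii).

\subsection{Scenario 2: bounded conductance}\label{scen2}

Suppose that $\gamma_N\le\gamma<\infty$ along a subsequence. We show that (iii) fails, because an almost conserved observable increases the long-range fluctuations of the level density. Fix $\eta\ge1$, put $r^2=1-\eta/N$, and consider
\begin{equation}
q=\tr(Q(r)-1)=\frac2N\Tr S(r).
\end{equation}

We first compute its variance {\it assuming} (iii). By stationarity $\E\,\sigma_\alpha(iy)=i$ for $y>0$. The difference $\sigma_\alpha(iy)-\sigma_\alpha(iy')$ is a linear statistic whose test function decays like $x^{-2}$. By the uniform bounds on the numbers of points, which did not require (i), the covariances of these differences converge to those of independent sine processes. By (\ref{local}), $\sigma_\alpha(iy')-i$ is negligible in $L^2$ if $N\to\infty$ and then $y'\to\infty$. Hence the $\sigma_\alpha$, $\alpha\in I$, become uncorrelated and
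\begin{equation}
\lim_{N\to\infty}\E|\sigma_\alpha(iy)-i|^2=2\int_0^\infty e^{-2ky}K_{\beta_\alpha}(k/2)\,dk\sim\frac1{2\beta_\alpha y^2}\qquad(y\to\infty).
\end{equation}
Here $K_\beta$ is the RMT form factor, with $K_\beta(t)\sim2t/\beta$ as $t\downarrow0$ \cite{Mehta}. The block $\alpha$ contributes $-is_\alpha(\sigma_\alpha(iy_\alpha)-i)$ to $q$, where $y_\alpha\to\eta s_\alpha/(4d_\alpha)$. For large $\eta$ this has variance $8d_\alpha^2/(\beta_\alpha\eta^2)$, that is $4/\eta^2$ for $\beta_\alpha=2$ and $8/\eta^2$ otherwise. For $\kappa\neq0$ the two members of a complex pair are identical and together give $16/\eta^2$. In all cases (iii) implies
\begin{equation}\label{predicted}
\lim_{\eta\to\infty}\lim_{N\to\infty}\eta^2\,\E|q|^2=4(1+|\kappa|)\,\ell .
\end{equation}

We now compute the same quantity directly. Let $\lambda_m$ be the eigenvalues of $F$, and let $A_{mm'}$ be the matrix elements of $A\in\cM$ in an orthonormal eigenbasis. Define a positive measure of mass $|A|^2$ on $(-\pi N,\pi N]$ by
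\begin{equation}
\mu_A=\frac1N\,\E\sum_{m,m'}|A_{mm'}|^2\,\delta_{N\arg(\lambda_m\bar\lambda_{m'})} .
\end{equation}
Invariance under $U\to e^{i\phi}U$ gives
\begin{equation}\label{fourier}
\frac1N\,\E\Tr A^\dagger F^jAF^{-j'}=\delta_{jj'}\int e^{ijy/N}d\mu_A(y).
\end{equation}
Let $\mu$ be the sum of the $\mu_A$ over an orthonormal basis of $\cM$. It does not depend on the basis.

Take $A=1$ and $\psi=\bar q$ in (\ref{loop}). We have $\tr(Q^2-1)=2q+O(|Q-1|^2)$, and the term containing $\kappa$ is $O(\eta^{-2})$ in $L^2$ by (\ref{circ}) and (\ref{twochain}). The left-hand side is therefore $2\E|q|^2+O(\eta^{-3})$. Since $\partial_k\bar q=-2N^{-1}\Tr Z_kS^\dagger R^\dagger$, the right-hand side is
\begin{equation}
8(1+|\kappa|)N^{-3}\sum_{a,b}\E\Tr\big(e_{ab}Re_{ba}S^\dagger R^\dagger\big).
\end{equation}
Expanding in powers of $F$ and using (\ref{fourier}) we find
\begin{equation}\label{variance}
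\E|q|^2=4(1+|\kappa|)\int\frac{\zeta\,d\mu(y)}{N^2(1-\zeta)^2}+O(\eta^{-3}),\qquad\zeta=r^2e^{iy/N}.
\end{equation}
As $N\to\infty$ we have $N(1-\zeta)\to\eta-iy$, and $N|1-\zeta|$ is bounded below by a multiple of $|y|$. Vague convergence of the measures thus suffices to take limits in such integrals.

Choose $A=A_N\in\cM_0$ with $|A|=1$ and $|A-\cT A|\le\gamma/N$. Pass to a subsequence along which $\mu$ and $\mu_A$ have vague limits $\nu$ and $\nu_A$. The basis of $\cM$ can be chosen to contain $A$ and the $\ell$ matrices $\Pi_\alpha/\sqrt{s_\alpha}$. The latter commute with $F$, so
\begin{equation}\label{mass}
\nu\ge\ell\,\delta_0+\nu_A .
\end{equation}

It remains to show that the mass of $\mu_A$ does not escape to infinity. Insert $A-r^2FAF^\dagger=\delta A+r^2(A-\cT A)-r^2D_A$ into the identity $R(A-r^2FAF^\dagger)R^\dagger=RA+AR^\dagger-A$. Taking the partial trace gives
\begin{equation}
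\delta\pt{RAR^\dagger}=\tfrac12(QA+AQ^\dagger)-r^2\pt{R(A-\cT A)R^\dagger}+r^2\pt{RD_AR^\dagger}.
\end{equation}
The first term on the right is $A+O(|Q-1|)$, and the second is $O(\gamma\Lambda/\eta)$ by (\ref{norms}). By (\ref{DB}) we have $\|D_A\|_2^2\le2\gamma$, so (\ref{key}) applies to the third. Hence $\delta\pt{RAR^\dagger}-A$ tends to zero in probability as $\eta\to\infty$, uniformly in $N>\eta$. It is $O(\Lambda)$, so by (\ref{local}) the convergence also holds in mean. Using (\ref{fourier}) once more,
\begin{equation}
1=\lim_{\eta\to\infty}\lim_{N\to\infty}\delta\,\E\tr A^\dagger\pt{RAR^\dagger}=\lim_{\eta\to\infty}\int\frac{\eta\,d\nu_A(y)}{\eta-iy}=\nu_A(\mathbb R).
\end{equation}
With (\ref{variance}) and (\ref{mass}) we conclude that along our subsequence
\begin{equation}
\lim_{\eta\to\infty}\liminf_{N\to\infty}\eta^2\,\E|q|^2=4(1+|\kappa|)\,\nu(\mathbb R)\ge4(1+|\kappa|)(\ell+1).
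\end{equation}
This contradicts (\ref{predicted}). Thus (iii) implies (i), and the theorem is proved.

\subsection{Final result}

Three consequences connect the theorem with the usual setting of quantum chaos. We now let $\cA$ contain all irreducible representations of a non-trivial group $G$.

{\it Ideal openings.} Suppose that each channel leads with probability one into a definite cell, and let $N_g$ channels carry the group element $g$. Channels reflected at a wall carry the identity. Then $\Tr W_gW_{g'}^\dagger=\delta_{gg'}N_g$, so $\cT A=\sum_g(N_g/N)A^g$ with $A^g=M(g)AM(g)^\dagger$. We claim that
\begin{equation}\label{ideal}
\frac{N_*}{2|G|^3}\le\gamma_N\le2N_*,\qquad N_*=\min_{H}\sum_{g\notin H}N_g ,
\end{equation}
where $H$ runs over the proper subgroups of $G$.

For the upper bound, note that the permutation representation on $G/H$ contains a non-trivial irreducible representation. By Frobenius reciprocity the latter has an $H$-invariant unit vector $v$. If the unit vector $v_0$ spans the trivial block, then $A=vv_0^\dagger$ lies in $\cM_0$ and is fixed by $H$. This gives the upper bound.

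For the lower bound let $N_*>0$. The elements with $N_g\ge N_*/|G|$ generate $G$, since otherwise fewer than $N_*$ channels would leave the subgroup they generate. For $A\in\cM_0$ with $|A|=1$, Schur's lemma gives $\sum_gA^g=0$, so $|A^g-A|\ge1$ for some $g$. This element is a product of fewer than $|G|$ of our generators, and one of them must move $A$ by at least $1/|G|$. Hence
\begin{equation}
N|A-\cT A|\ge N\,{\rm Re}\tr A^\dagger(A-\cT A)=\frac12\sum_gN_g|A^g-A|^2\ge\frac{N_*}{2|G|^3}.
\end{equation}
The subspectra therefore have their universal joint law if and only if $N_*\to\infty$. The openings may occupy an arbitrarily small fraction of the boundary.

{\it Individual cells.} If $\gamma_N\to\infty$, the ensemble average may be replaced by a spectral average for one typical $U$. Let $f$ be a bounded continuous function of $(\xi_\alpha)_{\alpha\in I}$, and let $f_\phi$ be its value when the eigenphases are measured from $\phi$. Then $\frac1{2\pi}\int_0^{2\pi}f_\phi\,d\phi$ converges in probability to the average of $f$ over independent sine processes.

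To see this, apply the theorem to the group $G\times\{\pm1\}$ with $W_{(g,\pm1)}=\frac12(1\pm e^{i\phi})W_g$. Its evolution matrix is $F\oplus e^{i\phi}F$. Its conductance is the minimum of $\gamma_N$ and $N$ times the smallest singular values of the maps $1-e^{\pm i\phi}\cT$ on $\cM$. As $\cT$ is a contraction, these singular values are at least $2^{-s^2}|\det(1-e^{\pm i\phi}\cT)|$. They are thus at least $2^{-s^2}N^{-1/2}$, unless $e^{\mp i\phi}$ lies within $N^{-1/(2s^2)}$ of an eigenvalue of $\cT$. The exceptional $\phi$ have measure tending to zero. For any sequence of the remaining ones, (ii) shows that the covariance of $f_0$ and $f_\phi$ tends to zero. By stationarity the variance of the spectral average tends to zero as well.

{\it The full spectrum.} If $\gamma_N\to\infty$, the spectrum of the full system converges to a superposition of independent sine processes, one for each $\alpha\in I$. Their levels have multiplicity $p_\alpha d_\alpha s_\alpha$, where $p_\alpha=2$ for complex $\alpha$ with $\kappa\ne0$, and $p_\alpha=1$ otherwise. This determines the correlation functions of every order. In particular, let $\mathcal R_\beta$ be the connected two-point function of $\Sine_\beta$ divided by the squared density. If the full spectrum is unfolded to density $1/\pi$, its corresponding function at separation $x\neq0$ is
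\begin{equation}
\mathcal R(x)=\frac1{|G|^2}\sum_{\alpha\in\cA}p_\alpha s_\alpha^4\,\mathcal R_{\beta_\alpha}\Big(\frac{s_\alpha x}{d_\alpha|G|}\Big).
\end{equation}
For $\kappa=0,1$ and groups without pseudo-real representations this is the final formula of \cite{JMS}.

\section{Conclusions}\label{conclusions}

For identical chaotic cells related by a finite group, random matrix behaviour of one cell implies that the subspectra are universal and independent, to all orders of correlation, exactly when the conductance (\ref{gamma}) diverges. The ensembles are listed in Table \ref{tab}. Its entries were predicted before \cite{Dyson,Gut,JMS,JMS2}, and the four in the upper left corner were derived semiclassically for two-point functions in \cite{JMS}. Within the scattering model all nine are now proved, together with independence and with a necessary and sufficient condition in place of the uniform group average. The two-point functions alone decide whether the whole joint law is universal.

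\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}\hline
 & no time reversal & $T^2=1$ & $T^2=-1$\\
 & $(\kappa=0)$ & $(\kappa=1)$ & $(\kappa=-1)$\\ \hline
$\alpha$ complex & GUE & GUE & GUE\\ \hline
$\alpha$ real & GUE & GOE & GSE\\ \hline
$\alpha$ pseudo-real & GUE & GSE & GOE\\ \hline
\end{tabular}
\caption{Limiting statistics of the subspectrum $\alpha$ for $\gamma_N\to\infty$, where $T$ is the time reversal operator.}\label{tab}
\end{table}

We have not determined the limiting law at finite conductance, and our constants do not allow the group to grow with $N$. Replacing the random cell by a specific deterministic one remains a case of the random matrix conjecture itself.

\begin{thebibliography}{99}
\setlength{\itemsep}{0ex}
\bibitem{BGS} O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. {\bf 52}, 1 (1984).
\bibitem{Dyson} F. J. Dyson, J. Math. Phys. {\bf 3}, 1199 (1962).
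\bibitem{LSS} F. Leyvraz, C. Schmit and T. H. Seligman, J. Phys. A {\bf 29}, L575 (1996).
\bibitem{Rob} J. M. Robbins, Phys. Rev. A {\bf 40}, 2128 (1989).
\bibitem{KR} J. P. Keating and J. M. Robbins, J. Phys. A {\bf 30}, L177 (1997).
\bibitem{Gut} B. Gutkin, {\it Spectral statistics of ``cellular'' billiards}, arXiv:1010.0276.
\bibitem{JMS} C. Joyner, S. M\"uller and M. Sieber, {\it Semiclassical approach to discrete symmetries in quantum chaos}, arXiv:1202.4998.
\bibitem{JMS2} C. H. Joyner, S. M\"uller and M. Sieber, {\it GSE statistics without spin}, arXiv:1302.2554.
\bibitem{BJMS} V. Blatzios, C. H. Joyner, S. M\"uller and M. Sieber, {\it Trace formula for quantum chaotic systems with geometrical symmetries and spin}, arXiv:2411.12403.
\bibitem{NM} T. Nagao and S. M\"uller, {\it The $n$-level spectral correlations for chaotic systems}, arXiv:0905.3888.
\bibitem{MN} S. M\"uller and M. Novaes, {\it Semiclassical calculation of spectral correlation functions of chaotic systems}, arXiv:1807.10136.
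\bibitem{DKMS} T. Dittrich, G. Koboldt, B. Mehlig and H. Schanz, {\it Spectral statistics in chaotic systems with two identical connected cells}, arXiv:chao-dyn/9807017.
\bibitem{BLS} P. Braun, F. Leyvraz and T. H. Seligman, {\it Correlations between spectra with different symmetry: any chance to be observed?}, arXiv:1101.5473.
\bibitem{Bog} E. B. Bogomolny, Nonlinearity {\bf 5}, 805 (1992).
\bibitem{DS} E. Doron and U. Smilansky, Nonlinearity {\bf 5}, 1055 (1992).
\bibitem{BK} G. Berkolaiko and J. Kuipers, J. Math. Phys. {\bf 54}, 112103 (2013).
\bibitem{SYY} B. Stone, F. Yang and J. Yin, {\it A random matrix model towards the quantum chaos transition conjecture}, arXiv:2312.07297.
\bibitem{CES} G. Cipolloni, L. Erd\H{o}s and D. Schr\"oder, {\it Quenched universality for deformed Wigner matrices}, arXiv:2106.10200.
\bibitem{GHW} A. Guionnet, J. Huang and X. Wang, {\it Bulk universality for polynomials of Wigner matrices}, arXiv:2612.10014.
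\bibitem{BH} P. Bourgade and J. Huang, {\it Loop equations characterize random matrix statistics}, arXiv:2607.07617.
\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, {\it Optimal local law and central limit theorem for $\beta$-ensembles}, Commun. Math. Phys. {\bf 390}, 1017 (2022).
\bibitem{AL} A. Adhikari and B. Landon, {\it Local law and rigidity for unitary Brownian motion}, Probab. Theory Relat. Fields {\bf 187}, 753 (2023).
\bibitem{CEHK} G. Cipolloni, L. Erd\H{o}s, J. Henheik and O. Kolupaiev, {\it Eigenvector decorrelation for random matrices}, arXiv:2410.10718.
\bibitem{Mehta} M. L. Mehta, {\it Random Matrices}, 3rd ed. (Elsevier, Amsterdam, 2004).
\end{thebibliography}

\end{document}
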